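\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{restated}{Theorem~\ref{thm:main}}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\newcommand{\treealpha}{\mathsf{tree}\text{-}\alpha}
\newcommand{\treepi}{\mathsf{tree}\text{-}\pi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\paragraph}[1]{\par\medskip\noindent\textbf{#1}\ }

\title[Induced packing treewidth and excluded bicliques]{Induced packing treewidth and excluded bicliques.\\ A short proof}
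\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph has \emph{induced $P_t$-packing treewidth} at most $k$ if it has a tree decomposition in which no bag meets $k+1$ pairwise anticomplete induced $t$-vertex paths.
Nikabadi and Rz\k{a}\.zewski proved that such graphs have bounded tree-independence number once an induced $K_{a,a}$ is excluded.
Their argument builds on the Ramsey-theoretic lemmas with which Hajebi and Spirkl settled the case $k=0$.

We give a short, self-contained proof of the full theorem.
\begin{itemize}[itemsep=1mm,leftmargin=6mm]
\item The proof samples the required paths at random. Its only external tools are the K\H{o}v\'ari--S\'os--Tur\'an theorem and Brouwer's fixed point theorem.
\item It bounds the tree-independence number by $5\bigl(6t^2(t+2)^2(k+1)^2\bigr)^a$, which is polynomial in $t$ and $k$ for every fixed $a$.
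\end{itemize}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
The \emph{tree-independence number} $\treealpha(G)$, introduced by Yolov~\cite{Yolov} and by Dallard, Milani\v{c}, and \v{S}torgel~\cite{DMS}, is the variant of treewidth in which a bag is charged for its largest independent set.
It can be small on dense graphs, but an induced copy of the biclique $K_{a,a}$ forces it to be at least $a$.
It is therefore natural to look for classes in which bicliques are the only reason for it to be large.

Two such results were proved separately.
Abrishami et al.~\cite{ABCMMRW} treated graphs of bounded induced matching treewidth.
Hajebi and Spirkl~\cite{HS} treated $P_t$-free graphs, confirming a conjecture of Dallard et al.~\cite{DKKMMSW}.
Both settings are covered by the \emph{induced $P_t$-packing treewidth} $\treepi_{P_t}(G)$ of Nikabadi and Rz\k{a}\.zewski~\cite{NR1}, which charges a bag for the number of pairwise anticomplete induced copies of $P_t$ that can meet it.
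The two results are the cases $t=2$ and $k=0$ of the following theorem.

\begin{theorem}[Nikabadi and Rz\k{a}\.zewski~\cite{NR2}]\label{thm:NR}
Fix $a,t\in\N$ and $k\in\N\cup\{0\}$. The $K_{a,a}$-free graphs $G$ with $\treepi_{P_t}(G)\le k$ form a class of bounded tree-independence number.
\end{theorem}

Most of the weight of the proof in~\cite{NR2} is carried by two lemmas of Hajebi and Spirkl~\cite{HS}.
The first says that, in a $K_{a,a}$-free graph, a family of small vertex sets has either many pairwise anticomplete members or a hitting set of small independence number.
The second refines this to control the short paths between members, and its proof uses the hypergraph and product Ramsey theorems.
These lemmas are then combined with the Gy\'arf\'as path argument, with dominated balanced separators from~\cite{NR1}, and with an analysis of subdivided bicliques.

\subsection{Our results}

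\paragraph{Excluding a biclique.}
We prove Theorem~\ref{thm:NR} without any of these ingredients, and with an explicit bound.

\begin{theorem}\label{thm:main}
Let $a,t\in\N$ and $k\in\N\cup\{0\}$. If $G$ is $K_{a,a}$-free and $\treepi_{P_t}(G)\le k$, then
\[
\treealpha(G)\le 5\bigl(6t^2(t+2)^2(k+1)^2\bigr)^a.
\]
\end{theorem}

The proof rests on one observation, Lemma~\ref{lem:sampling}.
Suppose that every set of small independence number can be avoided by a short path of some desired kind.
Keep a set $X$ of small independence number, and repeatedly add to it a path that avoids it and then remove large independent sets from it.
In a stationary state, each vertex enters $X$ as often as it leaves.
On average, therefore, the added paths look like large independent sets, and in a $K_{a,a}$-free graph any two large independent sets are sparse to each other.
Hence two independently sampled paths are very likely to be anticomplete.

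We also record two by-products at the end of Section~\ref{sec:proof}: a polynomial bound in the first Hajebi--Spirkl lemma, and a version of Theorem~\ref{thm:main} that is polynomial in $a$ for fixed $t$ and $k$.

\paragraph{Related work.}
Several ideas in the proof have earlier sources.
From~\cite{NR2} we take the use of a central bag, together with the remark that an induced path starting in that bag is either short or begins with a copy of $P_t$ meeting the bag.
Finding induced substructures by sampling paths from a flow of low congestion is the method of Korhonen and Lokshtanov~\cite{KL}.
Linear programs for separators of small independence number appear in~\cite{DFGKM}, and Chudnovsky, E~S, and Lokshtanov~\cite{CEL} sample paths from dual solutions to obtain polylogarithmic bounds on $\treealpha$.
Our stationary distribution plays the role of such a dual solution.
Its existence is a standard application of Brouwer's theorem; see Moore~\cite{Moore} for idempotent measures of nonassociative operations.
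The K\H{o}v\'ari--S\'os--Tur\'an theorem was already applied to pairs of independent sets in~\cite{ABCMMRW}.

\section{Preliminaries}

We write $\N$ for the set of positive integers and $[n]$ for $\{1,\dots,n\}$.

\paragraph{Graphs.}
All graphs are finite and simple, and \emph{$H$-free} means having no induced subgraph isomorphic to $H$.
The path on $t$ vertices is $P_t$.
We identify induced subgraphs of a graph $G$ with their vertex sets.
For $U\subseteq V(G)$, let $\alpha(U)$ be the size of a largest independent subset of $U$, let $N(U)$ be the set of vertices outside $U$ with a neighbor in $U$, and let $N[U]=U\cup N(U)$.
For $S,S'\subseteq V(G)$, not necessarily disjoint, put
\[
e(S,S')=\bigl|\{(v,w)\in S\times S'\mid v=w\text{ or }vw\in E(G)\}\bigr|.
\]
The sets $S$ and $S'$ are \emph{anticomplete} if $e(S,S')=0$.
For $c\in\N$, put
\[
\cX_c=\{X\subseteq V(G)\mid \alpha(X)<c\}.
\]
This family is finite and contains the empty set.

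\paragraph{Tree decompositions.}
A \emph{tree decomposition} of $G$ consists of a tree and a \emph{bag} $\beta(x)\subseteq V(G)$ for each node $x$, such that each edge of $G$ lies within some bag, and the nodes whose bags contain any given vertex form a nonempty subtree.
We have $\treealpha(G)\le\ell$ if $G$ has a tree decomposition with $\alpha(B)\le\ell$ for every bag $B$.
An induced subgraph is \emph{$B$-rooted} if it meets $B$.
We have $\treepi_{P_t}(G)\le k$ if $G$ has a tree decomposition in which, for every bag $B$, there are no $k+1$ pairwise anticomplete $B$-rooted induced copies of $P_t$.

\paragraph{Large components.}
The next lemma is a known duality statement; see Adler~\cite{Adler}, Choi et al.~\cite[Theorem~1.3]{CHMW}, and Chudnovsky et al.~\cite[Lemma~7.1]{CHLS}.
For completeness we include its proof, which is the usual recursion of Robertson and Seymour~\cite{RS}.

\begin{lemma}\label{lem:haven}
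Let $c\in\N$ and let $G$ be a graph with $\treealpha(G)>5c$. Then one can choose a component $C(X)$ of $G-X$ for each $X\in\cX_c$ so that $C(X)\cap C(Y)\neq\emptyset$ for all $X,Y\in\cX_c$.
\end{lemma}

\begin{proof}
It suffices to find an independent set $I$ of size $4c$ such that, for every $X\in\cX_c$, some component of $G-X$ contains more than half of $I$.
Suppose that there is no such $I$.
We prove by induction on $|U|$ that if $U\subseteq V(G)$ and $\alpha(N(U))<4c$, then $G[N[U]]$ has a tree decomposition whose bags have independence number at most $5c$ and one of whose bags contains $N(U)$.
The case $U=V(G)$ is then a contradiction.

If $\alpha(N[U])\le4c$, one bag suffices.
Otherwise, add vertices of $U$ to $N(U)$ one at a time until the resulting set $W$ has $\alpha(W)=4c$; note that $W$ meets $U$.
Take an independent set $I\subseteq W$ of size $4c$, and $X\in\cX_c$ such that every component of $G-X$ contains at most $2c$ vertices of $I$.
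Let $Z=W\cup(X\cap N[U])$, so that $\alpha(Z)\le5c$.

Let $D$ be a component of $G[U\setminus Z]$, and let $C$ be the component of $G-X$ containing it.
Then $N(D)\subseteq Z$, and hence $N(D)\subseteq(W\cap C)\cup X$.
The independent set $I\setminus(C\cup X)\subseteq W$ has more than $c$ vertices and is anticomplete to $C$, so $\alpha(W\cap C)<3c$.
Thus $\alpha(N(D))<4c$.
As $|D|<|U|$, induction gives a decomposition of $G[N[D]]$ with a bag containing $N(D)$.
Joining these bags, one for each $D$, to a new node with bag $Z$ gives the required decomposition.
\end{proof}

\paragraph{Two classical theorems.}
We use the following results.

\begin{theorem}[Brouwer~\cite{Brouwer}]\label{thm:brouwer}
Every continuous map from the simplex of probability distributions on a finite nonempty set to itself has a fixed point.
\end{theorem}

\begin{theorem}[K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST}]\label{thm:KST}
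Let $a,c\in\N$. A bipartite graph with $c$ vertices on each side and no $K_{a,a}$ subgraph has at most $(a-1)^{1/a}c^{2-1/a}+(a-1)c$ edges.
\end{theorem}

The exclusion of an induced biclique enters the proof only through the following consequence.

\begin{lemma}\label{lem:sparse}
Let $a,m\in\N$ with $m\ge2$, and let $c=m^a$. If $J,J'$ are independent sets of size $c$ in a $K_{a,a}$-free graph $G$, then $e(J,J')\le3c^2/m$.
\end{lemma}

\begin{proof}
Form the bipartite graph on disjoint copies of $J$ and $J'$ whose edges are the pairs adjacent in $G$.
Since $J$ and $J'$ are independent, a $K_{a,a}$ subgraph of it would give an induced $K_{a,a}$ in $G$.
Apply Theorem~\ref{thm:KST} and add the at most $c$ pairs of equal vertices.
This gives $e(J,J')\le(a-1)^{1/a}c^2/m+ac$.
Finally, $(a-1)^{1/a}\le2$ and $a\le m^{a-1}=c/m$.
\end{proof}

\section{Sampling induced paths in graphs with no large bicliques}\label{sec:proof}

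This section is devoted to the main theorem, which we recall.

\begin{restated}
Let $a,t\in\N$ and $k\in\N\cup\{0\}$. If $G$ is $K_{a,a}$-free and $\treepi_{P_t}(G)\le k$, then $\treealpha(G)\le 5\bigl(6t^2(t+2)^2(k+1)^2\bigr)^a$.
\end{restated}

We assume that $\treealpha(G)$ is larger and reach a contradiction in three steps.
\begin{enumerate}[{Step }1.]
\item The components $C(X)$ from Lemma~\ref{lem:haven} all meet one bag $B$. For each pair $X,Y$ we take a path in $C(X)$ from $B$ to a common vertex of $C(X)$ and $C(Y)$, and cut it off after $t$ vertices.
\item We sample a sequence $X_1,\dots,X_n$. The two paths belonging to $X_i$ and $X_{i+1}$ form the $i$th link of a chain. With positive probability, nonconsecutive links are anticomplete.
\item Any $t+1$ consecutive links contain a $B$-rooted induced $P_t$. A long chain therefore contains $k+1$ pairwise anticomplete ones.
\end{enumerate}

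\subsection{Random anticomplete sets}

We first construct the distribution used in Step~2.

\begin{lemma}\label{lem:sampling}
Let $c,t\in\N$ and $\eps>0$, and let $G$ be a graph such that
\begin{equation}\label{eq:sparse}
e(J,J')\le\eps c^2\qquad\text{for all independent sets $J,J'$ of size $c$.}
\end{equation}
For all $X,Y\in\cX_c$, let $Q(X,Y)\subseteq V(G)\setminus X$ be a set of at most $t$ vertices.
Then there is a probability distribution $\mu$ on $\cX_c$ such that, if $X,Y,X',Y'$ are drawn independently from $\mu$, then
\[
\Pr\bigl[Q(X,Y)\text{ and }Q(X',Y')\text{ are not anticomplete}\bigr]\le\eps t^2.
\]
\end{lemma}

\begin{proof}
For each pair $X,Y\in\cX_c$, start with $X\cup Q(X,Y)$ and delete independent sets of size $c$, one after another, for as long as possible.
Let $\cJ(X,Y)$ be the family of deleted sets, and let $X*Y\in\cX_c$ be the set that remains.
Since $X$ and $Q(X,Y)$ are disjoint, the indicator vectors satisfy
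\begin{equation}\label{eq:balance}
\one_X+\one_{Q(X,Y)}=\one_{X*Y}+\sum_{J\in\cJ(X,Y)}\one_J.
\end{equation}

Send each distribution $\mu$ on $\cX_c$ to the distribution of $X*Y$, where $X$ and $Y$ are drawn independently from $\mu$.
This map is given by quadratic polynomials, so by Theorem~\ref{thm:brouwer} it has a fixed point $\mu$.

Draw $X,Y,X',Y'$ independently from this $\mu$, and write $Q=Q(X,Y)$ and $Q'=Q(X',Y')$.
For each independent set $J$ of size $c$, let $\lambda_J=\Pr[J\in\cJ(X,Y)]$.
As $X$ and $X*Y$ have the same distribution, their terms cancel when we take expectations in~\eqref{eq:balance}.
This leaves
\[
\Pr[v\in Q]=\sum_{J\ni v}\lambda_J\qquad\text{for every }v\in V(G).
\]
Summing over $v$ gives $c\sum_J\lambda_J=\E|Q|\le t$.
Since $Q'$ is an independent copy of $Q$, we obtain from~\eqref{eq:sparse} that
\begin{align*}
\E\,e(Q,Q')
&=\sum_{v\in V(G)}\ \sum_{w\in N[v]}\Pr[v\in Q]\,\Pr[w\in Q']\\
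&=\sum_{J,J'}\lambda_J\lambda_{J'}\,e(J,J')
\ \le\ \eps c^2\Bigl(\frac tc\Bigr)^2=\eps t^2.
\end{align*}
Markov's inequality now gives $\Pr[e(Q,Q')\ge1]\le\eps t^2$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\[
n=(k+1)(t+2),\qquad \eps=\frac1{2n^2t^2},\qquad c=(6n^2t^2)^a.
\]
By Lemma~\ref{lem:sparse} with $m=6n^2t^2$, the graph $G$ satisfies~\eqref{eq:sparse}.
Suppose for a contradiction that $\treealpha(G)>5c$, and let $C(X)$, for $X\in\cX_c$, be the components given by Lemma~\ref{lem:haven}.

Fix a tree decomposition witnessing $\treepi_{P_t}(G)\le k$.
For each $X\in\cX_c$, the nodes whose bags meet the connected set $C(X)$ form a subtree, and any two of these subtrees intersect.
By the Helly property of subtrees, some bag $B$ meets every $C(X)$.
For all $X,Y\in\cX_c$, choose vertices
\[
b(X)\in B\cap C(X)\qquad\text{and}\qquad u(X,Y)=u(Y,X)\in C(X)\cap C(Y).
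\]
Fix a shortest path in $C(X)$ from $b(X)$ to $u(X,Y)$.
Let $Q(X,Y)$ consist of its first $t$ vertices, or of all its vertices if there are fewer than $t$.
Then $Q(X,Y)$ is an induced path that starts in $B$ and avoids $X$.
Let $\mu$ be the distribution that Lemma~\ref{lem:sampling} provides for these sets.

Given $X_1,\dots,X_n\in\cX_c$, define the \emph{links}
\[
R_i=Q(X_i,X_{i+1})\cup Q(X_{i+1},X_i)\qquad\text{for }i\in[n-1].
\]

\begin{claim}\label{clm:chain}
We can choose $X_1,\dots,X_n$ so that $R_i$ and $R_j$ are anticomplete whenever $|i-j|\ge2$.
\end{claim}

\begin{claimproof}
Draw $X_1,\dots,X_n$ independently from $\mu$.
If $|i-j|\ge2$, then the indices $i,i+1,j,j+1$ are distinct.
Hence Lemma~\ref{lem:sampling} applies to each of the four pairs consisting of one of the two paths defining $R_i$ and one of the two paths defining $R_j$.
So $R_i$ and $R_j$ fail to be anticomplete with probability at most $4\eps t^2=2/n^2$.
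There are fewer than $n^2/2$ pairs $\{i,j\}$, so with positive probability none of them fails.
\end{claimproof}

Fix $X_1,\dots,X_n$ as in Claim~\ref{clm:chain}.

\begin{claim}\label{clm:path}
The union of any $t+1$ consecutive links contains a $B$-rooted induced $P_t$.
\end{claim}

\begin{claimproof}
To simplify notation, consider $R_1,\dots,R_{t+1}$.
If one of the paths defining these links has $t$ vertices, then it is the required copy of $P_t$.
Otherwise none of them was cut off.
Each of these links $R_i$ then consists of two paths that start at $b(X_i)$ and $b(X_{i+1})$ and both end at $u(X_i,X_{i+1})$.
Hence $G[R_1\cup\dots\cup R_{t+1}]$ is connected.

In this graph, take a shortest path $v_1\cdots v_s$ from $v_1=b(X_1)\in R_1$ to $R_{t+1}$; it is induced in $G$.
Since nonconsecutive links are anticomplete, induction on $\ell$ shows that $v_\ell$ belongs to no link $R_i$ with $i>\ell+1$.
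As $v_s\in R_{t+1}$, we get $s\ge t$.
Thus $v_1\cdots v_t$ is an induced $P_t$ with $v_1\in B$.
\end{claimproof}

There are $n-1=(k+1)(t+1)+k$ links.
Split them into $k+1$ blocks of $t+1$ consecutive links, leaving out one link between successive blocks.
By Claim~\ref{clm:path}, the union of each block contains a $B$-rooted induced $P_t$.
By Claim~\ref{clm:chain}, these $k+1$ paths are pairwise anticomplete.
This contradicts the choice of the tree decomposition, and so $\treealpha(G)\le5c$.
\end{proof}

\paragraph{Consequences.}
Neither of the following corollaries is needed above.
The first is the hitting set lemma of Hajebi and Spirkl~\cite[Lemma~6.2]{HS} (see also~\cite{HS2}), with a bound that is polynomial for fixed $a$.

\begin{corollary}\label{cor:hitting}
Let $a,t,q\in\N$, let $G$ be $K_{a,a}$-free, and let $\cS$ be a family of nonempty subsets of $V(G)$, each of size at most $t$.
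Then either $\cS$ has $q$ pairwise anticomplete members, or some $X\subseteq V(G)$ with $\alpha(X)<(2q^2t^2)^a$ meets every member of $\cS$.
\end{corollary}

\begin{proof}
Let $m=2q^2t^2$ and $c=m^a$.
If the second outcome fails, then for all $X,Y\in\cX_c$ we can choose $Q(X,Y)\in\cS$ disjoint from $X$.
By Lemmas~\ref{lem:sparse} and~\ref{lem:sampling}, there is a distribution on $\cS$ under which two independent samples fail to be anticomplete with probability at most $3t^2/m$.
Since $\binom q2\cdot3t^2/m<1$, with positive probability $q$ independent samples are pairwise anticomplete.
\end{proof}

For the second corollary, we replace Theorem~\ref{thm:KST} by a result of Nikabadi and Rz\k{a}\.zewski~\cite[Proposition~4.5 and Lemma~2.6]{NR3}.
It states that, for fixed $t\ge2$ and $k\ge0$, graphs with $\treepi_{P_t}\le k$ and no $K_{a,a}$ \emph{subgraph}, where $a\ge2$, have degeneracy bounded by a polynomial in $a$.
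The case $t=2$ of the corollary is due to Niu and Wang~\cite{NW}.

\begin{corollary}\label{cor:poly}
For all $t\ge2$ and $k\ge0$ there is a polynomial $p$ such that, for every $a\ge2$, every $K_{a,a}$-free graph $G$ with $\treepi_{P_t}(G)\le k$ satisfies $\treealpha(G)\le p(a)$.
\end{corollary}

\begin{proof}
Let $d$ be the degeneracy bound just quoted, rounded up to an integer.
Keep $n$ and $\eps$ from the proof of Theorem~\ref{thm:main}, but set $c=(2d+1)/\eps$.
If $J,J'$ are independent sets of size $c$, then $G[J\cup J']$ is bipartite and $K_{a,a}$-free, so it has no $K_{a,a}$ subgraph.
It also inherits the bound $\treepi_{P_t}\le k$, and therefore has at most $2cd$ edges.
Each edge contributes at most one to $e(J,J')$, so $e(J,J')\le(2d+1)c=\eps c^2$.
Thus~\eqref{eq:sparse} holds.
The proof of Theorem~\ref{thm:main} uses no other property of $c$, and so $\treealpha(G)\le5c=10n^2t^2(2d+1)$.
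\end{proof}

\end{document}
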